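\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,boxedminipage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RMEI}{\textsc{RMEI}}
\newcommand{\MEI}{\textsc{MEI}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1.}\quad}

\title{Polynomial Kernels for Crossing-Optimal Edge Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge insertion asks to add $k$ missing edges to a drawing of a graph while creating as few crossings as possible. The problem is NP-hard. It is known to be fixed-parameter tractable in $k$, but the dependence on $k$ is exponential in a polynomial of high degree.

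We prove that crossing-optimal edge insertion into a connected drawing has a deterministic polynomial kernel parameterized by $k$ alone, with no bound on the number of crossings. We also solve it in time $2^{O(k\log k)}n^{O(1)}$. Both results extend to the case in which a 2-connected planar graph is given and its embedding is part of the optimization. The main tool is a sparsifier for planar graphs: polynomially many curves preserve the lengths of all the exponentially many homotopy classes that an optimal solution may need.
\end{abstract}

\section{Introduction}

A standard way of drawing a graph with few crossings is to draw a large planar subgraph and then insert the remaining edges. Optimal insertion also yields provable approximations of the crossing number~\cite{CHM}. It takes polynomial time for one edge~\cite{GMW} and for a star~\cite{CGMW}, and it is NP-hard in general~\cite{Ziegler}.

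Insertion is also a basic case of extending a partial drawing. Ganian, Hamm, Klute, Parada and Vogtenhuber~\cite{GHKPV} showed that a connected simple drawing can be extended by $k$ edges and at most $\ell$ crossings, while remaining simple, in fixed-parameter time with respect to $k+\ell$. Their parameter must include $\ell$, since preserving simplicity is NP-hard for a single edge~\cite{AKPSVW}. When only the number of crossings matters, the parameter $k$ suffices, by a theorem of Chimani and Hlin\v en\'y~\cite{CH}. Their algorithm describes each new edge by a word in which each of $\Theta(k)$ letters may occur up to $8k^4$ times, and it enumerates such words.

Two questions remain after these results. Can a huge drawing with few missing edges be compressed efficiently? And how fast must the running time grow with $k$? For the crossing number itself the first question has a negative answer. Unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, it has no polynomial kernel in the number of crossings, even for a planar graph plus one edge~\cite{HD}.

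\topic{Contribution}
We study the following problem, in which the resulting drawing need not be simple.

\begin{center}
\begin{boxedminipage}{0.98\columnwidth}
\textsc{Rigid Multiple Edge Insertion} (\RMEI)\hfill Parameter: $k$\\[2pt]
\begin{tabular}{lp{0.8\columnwidth}}
Input: & A connected drawing of a graph $G$, a set $F$ of $k$ new edges between vertices of $G$, and an integer $\ell$.\\
Question: & Can $F$ be added to the drawing so that at most $\ell$ crossings involve edges of $F$?
\end{tabular}
\end{boxedminipage}
\end{center}

Our main result is that \RMEI\ has a deterministic polynomial kernel (Theorem~\ref{thm:kernel}). Thus every instance reduces in polynomial time to an equivalent one of size $k^{O(1)}$, however many crossings the new edges need. To our knowledge, no polynomial kernel was known for this problem.

We also solve \RMEI\ in time $2^{O(k\log k)}n^{O(1)}$ (Theorem~\ref{thm:algorithm}). The new edges can cross each other $\Theta(k^2)$ times, so the algorithm cannot afford even one binary guess per pair of new edges.

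In \textsc{Multiple Edge Insertion} (\MEI), the graph $G$ is planar and we may choose any planar embedding before inserting $F$. We obtain a polynomial kernel and the same running time for \MEI\ when $G$ is 2-connected (Theorem~\ref{thm:mei}).

The algorithm of~\cite{CH} keeps two advantages. It is linear in $n$, and for \MEI\ it also allows cut vertices of bounded degree. The degree of our kernel bound is large, and we have not optimized it.

\topic{Proof Overview}
The length of a curve is the number of old edges that it crosses. In an optimal solution each new edge is within $\binom k2$ of being a shortest curve, and it is shortest in its homotopy class. We proceed in three steps.
\begin{enumerate}
\item We cut the sphere along shortest curves that leave one endpoint of a new edge. We show that the new edge needs to cross these cuts only at polynomially many \emph{portals}.
\item We join the portals by shortest curves. The result is a plane graph of size $k^{O(1)}$, the \emph{road map}, along which some optimal solution can be drawn.
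\item We find that solution by dynamic programming over nested loops, each of which crosses the solution $O(k)$ times.
\end{enumerate}
The difficulty lies in the first step. There are exponentially many homotopy classes, and each might prefer its own crossing points. Along a cut, the excess length of a class is a decreasing staircase, and only the positions of its steps matter. We construct one staircase that contains the steps of all classes at once. Planarity implies that its height grows additively, rather than multiplicatively, with each further crossing of a cut.

\topic{Related Work}
Partially predrawn crossing number is fixed-parameter tractable in the number of new crossings~\cite{HH}, and $c$ crossings can be tested for in time $2^{O(c\log c)}n$ when nothing is predrawn~\cite{LPSSXZ}. These parameters are not bounded in terms of $k$. Shortest homotopic paths are used for insertion in~\cite{CH} and for non-crossing walks in~\cite{EN}. For the related \textsc{Planar Disjoint Paths} problem, a polynomial kernel is unlikely~\cite{WZ}.

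Our portals are in the spirit of the cut-covering lemma~\cite{KW} and of planar Steiner sparsifiers~\cite{PPSL}. The former is randomized and preserves cuts, and the latter needs all terminals on one short face. Lemma~\ref{lem:spirals} is a variant of the bound on homotopy words in~\cite{CH}. The Monge property of planar distances (see~\cite{FR}), its monotonicity consequence in Lemma~\ref{lem:monge} (see~\cite{Topkis}), and separators from shortest-path trees~\cite{LT} are classical.

\section{Preliminaries}

We use standard notions of parameterized complexity~\cite{CFK}. A \emph{polynomial kernel} is a polynomial-time reduction of a problem to itself whose output has size $k^{O(1)}$. Both \RMEI\ and \MEI\ are NP-hard~\cite{Ziegler,CH}.

\topic{Curves}
Unless stated otherwise, $G$ is a connected graph embedded in the sphere, with positive integer edge weights of total $n$, and $T\subseteq V(G)$ is a set of \emph{terminals}. A connected drawing takes this form after we planarize it and assign unit weights.

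We picture vertices as small discs. A curve avoids these discs, but it may end on the boundary of one. All curves are in general position, and a curve is \emph{simple} if it does not cross itself. Its \emph{length} $|\gamma|$ is the total weight of the edges that it crosses, counted with multiplicity. We write $d(x,y)$ for the least length of a curve from $x$ to $y$. The \emph{excess} of such a curve is $|\gamma|-d(x,y)$.

A \emph{route} is a curve whose ends lie at terminals. \emph{Homotopy} always refers to the sphere with the terminals removed, and an end may slide around its terminal. Other vertices are not obstacles. For a system $\Gamma$ of routes, $|\Gamma|$ is the total length and $\cro(\Gamma)$ is the number of crossings, including self-crossings.

View each face as a round disc. A curve is \emph{straight} if each of its passages through a face is a chord. Straightening a system preserves lengths and does not increase the number of crossings of any curve with another or with itself.

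If two curves cross twice, or cross and share an end vertex, we can \emph{exchange} their parts between these two points. This preserves the total length and lowers the number of crossings. Shortest curves remain shortest under an exchange. Hence a family of shortest curves can be made, in polynomial time, to meet pairwise at most once.

\topic{Topology}
We use two standard facts about routes with distinct ends. A non-simple route that is homotopic to a simple one bounds an embedded monogon or bigon without terminals~\cite[Theorem~2.1]{HS}. Two simple routes whose number of crossings is not minimum for their homotopy classes bound such a bigon, possibly with one corner at a common end~\cite[Section~1.2]{FM}.

\begin{lemma}\label{lem:untangle}
Let $\Gamma$ be a system of simple routes, each with distinct ends, and let $\Gamma'$ consist of one route homotopic to each of them. By exchanging subcurves and deleting loops, $\Gamma'$ can be turned into a system $\Gamma''$ with the same homotopy classes such that $|\Gamma''|\le|\Gamma'|$ and $\cro(\Gamma'')\le\cro(\Gamma)$.
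\end{lemma}
\begin{proof}
As long as possible, delete a monogon or exchange the sides of a bigon as above. Each step preserves the homotopy classes, lowers the number of crossings, and does not increase the total length. At the end all routes are simple and every pair crosses minimally.
\end{proof}

We also use Artin's characterization of braids. Let $t_1,\dots,t_r$ be standard generators of the fundamental group of a disc with $r$ punctures, so that $t_1\cdots t_r$ is the boundary.

\begin{theorem}[Artin, see {\cite[Theorem~1.9]{Birman}}]\label{thm:artin}
If an endomorphism of this group fixes $t_1\cdots t_r$ and maps the generators to conjugates of distinct generators, then it is induced by a homeomorphism that fixes the boundary and permutes the punctures.
\end{theorem}

\topic{Problem Definition and Terminology}
Let $F=\{s_1t_1,\dots,s_kt_k\}$, and let $T$ contain all ends of $F$. A \emph{solution} is a system $\Gamma$ with one route from $s_i$ to $t_i$ for each $i$. Its \emph{cost} is $|\Gamma|+\cro(\Gamma)$. The first two parts of the next observation are well known~\cite{CH}.

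\begin{observation}\label{obs:optimal}
Every optimal solution $\Gamma$ has the following properties.
\begin{enumerate}
\item[(i)] Its routes are simple and pairwise cross at most once.
\item[(ii)] The sum of $\cro(\Gamma)$ and all excesses is at most $\binom k2$.
\item[(iii)] Any two points can be joined by a curve that crosses each route at most once.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) follows by deleting loops and exchanging. For (ii), compare with shortest routes that pairwise cross at most once.

For (iii), choose a curve $\rho$ that minimizes its length plus its number of crossings with $\Gamma$. Suppose that it crosses a route $\gamma$ at two points $x,y$. Count length and crossings with the routes other than $\gamma$. In this measure $\gamma[x,y]$ costs no more than $\rho[x,y]$, since otherwise we could improve $\Gamma$. Rerouting $\rho$ alongside $\gamma[x,y]$ therefore saves at least one crossing with $\gamma$ at no other expense, a contradiction.
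\end{proof}

\section{Portals}\label{sec:portals}

Fix an integer $q\ge|T|$. For every pair of distinct terminals, fix a straight shortest route between them, called a \emph{geodesic}. We choose the geodesics so that any two cross at most once, and not at all if they share an end. Since weights are positive, a geodesic visits each face at most once.

In this section and the next, the two ends of a route may lie at the same terminal.

\begin{definition}
A \emph{$q$-system} is a system of at most $q$ simple routes with at most $q$ crossings, in which every route has excess at most $q$.
\end{definition}

\subsection{Spirals and Short Words}

A shortest route may cross a geodesic arbitrarily often by spiralling. We first show that spirals can be removed from a whole system.

\begin{lemma}\label{lem:spirals}
Every $q$-system can be redrawn, keeping all endpoints fixed and all routes simple, so that no route gets longer, no pair of routes crosses more often, and each geodesic is crossed $O(q^4)$ times.
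\end{lemma}
\begin{proof}
Among the redrawings that satisfy all but the last condition, take a straight one with the fewest crossings with geodesics. Fix a geodesic $\sigma$, and number its crossings with routes $1,\dots,m$ in order. Each crossing has an upper and a lower \emph{end}, one on either side of $\sigma$.

An \emph{arc} is the part of a route between two successive crossings with $\sigma$. It joins two ends. Its length is positive, because two chords of a face cross at most once. A \emph{gap} is the part of $\sigma$ between two consecutive crossings. It is \emph{free} if no other geodesic crosses it. An arc \emph{spans} the gaps between its two crossings.

Replacing an arc by a curve that runs along $\sigma$ does not increase its length. Hence minimality excludes the following two configurations.
\begin{enumerate}
\item[(a)] An arc joins the ends of $j$ and $j+1$ on the same side of $\sigma$, and the gap between them is free. We could replace it by a curve along the other side, which crosses no route and no geodesic.
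\item[(b)] For some $\delta\ge1$ and all $0\le j<\delta$, an arc joins the upper end of $x+j$ to the lower end of $x+\delta+j$, and all gaps between $x$ and $x+2\delta-1$ are free. We could replace these arcs by $\delta$ parallel segments in a thin strip around $\sigma$. Each segment crosses $\sigma$ once and crosses no route and no other geodesic. The same holds with upper and lower interchanged.
\end{enumerate}

Next, every gap is spanned by at most $q(2q+1)$ arcs. Indeed, the arcs of one route that span it alternate in direction. Consider the subcurve from the start of one such arc to the end of the next. If it were shortest, each of its arcs would have the same length as the corresponding part of $\sigma$, and all of them would advance along $\sigma$ in the same direction, because their lengths are positive. This is not the case. So the subcurve contributes at least one to the excess, and a route has at most $q$ disjoint subcurves of this kind.

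Cut the sphere along $\sigma$ to obtain a disc with $2m$ ends on its boundary. Call an arc \emph{plain} if no route crosses it. At most $6q$ ends do not belong to plain arcs. The plain arcs are disjoint and divide the disc into regions whose adjacency graph is a tree. Call a region \emph{special} if its boundary contains one of those $6q$ ends, an endpoint of $\sigma$, or a crossing of $\sigma$ with another geodesic. There are $O(q^2)$ special regions, and by (a) they include all leaves. The tree therefore splits into $O(q^2)$ paths whose inner regions are non-special and have degree two.

Consider the $b$ plain arcs that correspond to the edges of one such path. Their ends fill two intervals, each on one side of $\sigma$ and containing only free gaps. If both intervals are on the same side, the arcs are nested and span a common gap. Otherwise, up to symmetry, they join the upper end of $x+j$ to the lower end of $x+\delta+j$ for $0\le j<b$. Here $\delta\ge1$, since no route is a closed curve. By (b) we have $b\le\delta$, so all the arcs span the gap before $x+\delta$. In both cases $b=O(q^2)$, and hence $m=O(q^4)$.
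\end{proof}

\subsection{Counting and Computing Portals}

Fix a terminal $s$. Its \emph{star} consists of the geodesics that end at $s$. Cutting the sphere along the star gives a disc $\Delta_s$. The boundary of $\Delta_s$ has fewer than $2q$ \emph{sides}, two for each geodesic, and fewer than $q$ \emph{corners}, which are the copies of $s$. We orient every side away from $s$ and write $\bar\tau$ for the twin of a side $\tau$.

On each geodesic of the star, choose one generic point in each face that it visits. The copies of these points on the sides are called \emph{stops}. Any crossing with the star can be slid to a stop without changing the length. For a stop $x$, let $\bar x$ be its twin and let $x^-$ be its predecessor on its side, if there is one. For a function $A$ on stops, put $\nabla A(x)=A(x^-)-A(x)$.

Write $h(x)=d(s,x)$, and let $d_s$ denote distance within $\Delta_s$. For a stop $x$ and a stop or terminal $y$ on the boundary of $\Delta_s$, put
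\[
M(x,y)=h(x)+d_s(\bar x,y)-h(y)\ \ge\ 0 .
\]
This is the excess gained by crossing the star at $x$ and continuing to $y$. Following a side forwards gains no excess, so
\begin{equation}\label{eq:slide}
M(x^-,y)\le M(x,y)\qquad\text{and}\qquad M(x,y)\le M(x,y^-).
\end{equation}

A \emph{word} is a sequence $\alpha=(c,\tau_1,\dots,\tau_i)$ consisting of a corner and $i$ sides, with $\tau_{j+1}\ne\bar\tau_j$. For a stop $y$ on $\tau_i$, consider the curves that start at $c$, leave $\Delta_s$ successively through $\tau_1,\dots,\tau_{i-1}$, and then reach $y$. Let $P_\alpha(y)$ be their minimum excess, truncated at $q+1$. We call $P_\alpha$ the \emph{profile} of $\alpha$. It is non-increasing along $\tau_i$.

For a function $A$ on the stops of a side, define $(A\otimes M)(y)=\min_x\,(A(x)+M(x,y))$. Since $M\ge0$, the profiles satisfy
\begin{equation}\label{eq:profile}
P_{\alpha\tau}(y)=\min\{q+1,\ (P_\alpha\otimes M)(y)\}.
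\end{equation}

Given a side $\tau$, let $Y_\tau$ be the set of stops on all sides other than $\bar\tau$. Order $Y_\tau$ along the boundary of $\Delta_s$, starting at the corner where $\bar\tau$ begins.

\begin{lemma}\label{lem:monge}
Let $A,B$ be functions on the stops of $\tau$. If $A-B$ is non-increasing, then $A\otimes M-B\otimes M$ is non-increasing on $Y_\tau$.
\end{lemma}
\begin{proof}
For $x<x'$ on $\tau$ and $y<y'$ in $Y_\tau$, a curve from $\bar x$ to $y'$ must cross a curve from $\bar x'$ to $y$. This gives the Monge inequality
\[
M(x,y)+M(x',y')\le M(x,y')+M(x',y).
\]
For $y<y'$ we must show
\[
(A\otimes M)(y')+(B\otimes M)(y)\le (A\otimes M)(y)+(B\otimes M)(y').
\]
Let $a$ and $b$ attain the two minima on the right. If $a\ge b$, use $a$ and $b$ for the two terms on the left and apply the Monge inequality. If $a<b$, use $b$ and $a$ instead and apply $A(b)+B(a)\le A(a)+B(b)$.
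\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:few}
Given $L$, one can compute in polynomial time a set of $O(L^2q^3)$ stops that contains the first stop of every side and every stop $x$ such that $\nabla P_\alpha(x)>0$ for some word $\alpha$ with at most $L$ sides.
\end{lemma}
\begin{proof}
We construct non-negative integer functions $u_1,\dots,u_L$ on the stops that have a predecessor. They will satisfy
\[
\nabla P_\alpha\le u_i\ \text{ for every word $\alpha$ with $i$ sides},
\qquad\text{and}\qquad
\sum_x u_i(x)\le 4iq^2(q+1).
\]
The first stops and the supports of the $u_i$ then form the required set.

There are at most $2q^2$ words with one side, and each profile falls by at most $q+1$ in total. We let $u_1$ be the sum of the corresponding functions $\nabla P_\alpha$.

Suppose that $u_i$ has been constructed, and fix a side $\tau$. Let $U$ be the function on $\tau$ with $\nabla U=u_i$ that vanishes at the last stop. On $Y_\tau$ define
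\[
B=0\otimes M,\qquad \widehat B=\min\{q+1,B\},\qquad D=U\otimes M-B.
\]
By \eqref{eq:slide}, the function $B$ is non-increasing along each side. By Lemma~\ref{lem:monge}, the function $D$ is non-increasing on all of $Y_\tau$, and its values lie between $0$ and $\max U=\sum_{x\in\tau}u_i(x)$. Consecutive stops of a side are consecutive in $Y_\tau$. Therefore $v_\tau=\nabla\widehat B+|\nabla D|$ satisfies
\begin{equation}\label{eq:mass}
\sum_y v_\tau(y)\le 2q(q+1)+\sum_{x\in\tau}u_i(x).
\end{equation}

Let $\alpha$ be a word with $i$ sides that ends in $\tau$, and put $D_\alpha=P_\alpha\otimes M-B\ge0$. Both $P_\alpha$ and $U-P_\alpha$ are non-increasing. By Lemma~\ref{lem:monge}, so are $D_\alpha$ and $D-D_\alpha$ on $Y_\tau$. Hence $|\nabla D_\alpha|\le|\nabla D|$.

Let $P$ be the profile of an extension of $\alpha$ by one side. By \eqref{eq:profile} we have $P=\min\{q+1,B+D_\alpha\}$. If $B(y^-)\le q+1$, then
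\[
\nabla P(y)\le\nabla B(y)+|\nabla D_\alpha(y)|\le v_\tau(y).
\]
Otherwise $P(y^-)=\widehat B(y^-)=q+1$ and $P(y)\ge\widehat B(y)$, so $\nabla P(y)\le\nabla\widehat B(y)\le v_\tau(y)$.

We may thus put $u_{i+1}=\sum_\tau v_\tau$, where $v_\tau$ is zero on $\bar\tau$. Summing \eqref{eq:mass} over all sides shows that the total grows by at most $4q^2(q+1)$. The construction uses only polynomially many distances and never enumerates words.
\end{proof}

We call the stops given by Lemma~\ref{lem:few}, together with their twins, the \emph{portals} of $s$.

\begin{lemma}\label{lem:suffice}
Let $\gamma$ be a route that starts at $s$, has excess at most $q$, and crosses the star of $s$ at most $L$ times. Then $\gamma$ is homotopic to a route that is no longer and crosses the star at most $L$ times, only at portals.
\end{lemma}
\begin{proof}
Whenever $\gamma$ leaves $\Delta_s$ through the side by which it has just entered, shortcut it along that geodesic. Afterwards its starting corner and exit sides form a word $\alpha$. Let $z$ be its end on the boundary of $\Delta_s$. All routes with word $\alpha$ and end $z$ are homotopic.

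If $\alpha$ has no side, we are done. Otherwise the least excess of such a route is $\min_x(P_\alpha(x)+M(x,z))\le q$. Let $x$ be the first stop that attains this minimum. By \eqref{eq:slide}, either $x$ is the first stop of its side or $P_\alpha(x^-)>P_\alpha(x)$. So $x$ is a portal. As $P_\alpha(x)\le q$, this value is not truncated. We repeat the argument using \eqref{eq:profile}, with $x$ in place of $z$ and the last side of $\alpha$ removed. This selects all crossings, from the last to the first.
\end{proof}

\section{The Road Map}\label{sec:map}

We now combine the portals of all terminals into one small plane graph.

\begin{definition}
A \emph{road map} is a plane graph $H$ with $T\subseteq V(H)$, drawn on the same sphere as $G$, whose other vertices lie inside faces of $G$. Each edge of $H$ is a curve and is weighted by its length. An \emph{$H$-route} is a walk in $H$ between terminals that has no terminal in its interior.
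\end{definition}

\begin{theorem}\label{thm:map}
Given $G$, $T$ and $q\ge|T|$, one can compute a road map $H$ with $q^{O(1)}$ edges, none of which crosses a geodesic, with the following property. After a $q$-system has been redrawn as in Lemma~\ref{lem:spirals}, each of its routes is homotopic to an $H$-route that is no longer and has $q^{O(1)}$ edges. The running time is polynomial in $q$ and the size of $G$, even for weights given in binary.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:spirals}, each route crosses each star at most $L=O(q^5)$ times. Compute the portals of every terminal $s$ for this $L$. For every two portals or terminal copies on the boundary of $\Delta_s$, take a shortest curve in $\Delta_s$ between them and call it a \emph{road}. There are $q^{O(1)}$ roads. By Lemma~\ref{lem:suffice}, every redrawn route is homotopic to a concatenation of at most $L+1$ roads that is no longer. It remains to limit the crossings among roads.

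A geodesic outside the star of $s$ is cut by that star into at most $q$ arcs across $\Delta_s$. Any two arcs obtained in this way cross at most once. If a road crosses an arc more than once, reroute it along the arc between its first and last crossing. This does not increase its length. Nor does it increase its number of crossings with another arc: if that arc crosses the new part, it separates the two ends of this part, so it also crossed the replaced part. We may thus assume that every road crosses every geodesic at most $q$ times.

The union of all geodesics is connected, so its complementary cells are discs without terminals. The geodesics cut the roads into $q^{O(1)}$ pieces, each of which is a shortest curve within its cell. By exchanges inside the cells, make any two pieces cross at most once. This preserves the ends, the length and the homotopy class of every piece. Let $H$ be the union of the pieces, with vertices at their ends and crossings.
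\end{proof}

A solution is \emph{drawn along $H$} if it consists of $H$-routes drawn in a thin neighborhood of $H$, with all their crossings inside small discs around non-terminal vertices of $H$. Such a drawing is specified by the walks and by the order of their strands on each edge, with strands joined by chords inside the discs. Its cost can be computed from the weights and the rotation system of $H$, without access to $G$.

\begin{lemma}\label{lem:along}
Let $T$ consist of the ends of $F$ and at most one further vertex, and let $H$ be the road map for $q=3k^2$. Then some optimal solution is drawn along $H$ with $k^{O(1)}$ edge traversals.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:optimal}, an optimal solution is a $q$-system. Redraw it by Lemma~\ref{lem:spirals}, obtaining an optimal solution $\Gamma$. Draw the $H$-routes of Theorem~\ref{thm:map} along $H$ in any way, and apply Lemma~\ref{lem:untangle}. Exchanges and loop deletions keep the system along $H$ and do not add edge traversals. The result costs at most $|\Gamma|+\cro(\Gamma)$.
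\end{proof}

\section{Using the Road Map}\label{sec:using}

The weights of the road map may need $\Theta(\log n)$ bits. To obtain a kernel, we need a fast algorithm for the case that $n$ is very large compared with $k$. We develop it first.

Let $T_0$ be the set of ends of $F$. Subdivide an edge of $G$ by a new vertex $o$, put $T=T_0\cup\{o\}$, and let $H$ be as in Lemma~\ref{lem:along}. Let $X$ contain one point of each edge of $H$, chosen inside a face of $G$. In this section the \emph{star} is the star of $o$. We write $\Delta=\Delta_o$, and $\sigma_t$ for the geodesic from $o$ to $t$.

Removing the disc of $o$ leaves a disc with punctures $T_0$. Fix a base point $b$ on its boundary. The signed crossings of a curve with the $\sigma_t$ spell an element of the free group $\Pi$ on $T_0$, which we now call the \emph{word} of the curve. This identifies $\Pi$ with the fundamental group. The boundary has a word $\omega$ that contains each generator once. The homotopy class of a route from $s$ to $t$ is determined by its word, up to powers of $s$ on the left and of $t$ on the right.

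The star cuts every curve into \emph{arcs} in $\Delta$. An arc is \emph{bad} if both its ends lie on the same side, where $t$ belongs to both sides of $\sigma_t$. A curve without bad arcs spells a reduced word.

\subsection{A Hierarchy of Loops}

A \emph{loop} is a simple closed curve based at $b$. A \emph{thin loop} runs closely around a simple curve from $b$ to a terminal.

\begin{lemma}\label{lem:loops}
There are an optimal solution $\Gamma$ and a family of loops, disjoint except at $b$, with the following properties.
\begin{enumerate}
\item[(i)] $\Gamma$ has no bad arc, and each of its arcs passes through a point of $X$, up to an arbitrarily small perturbation.
\item[(ii)] The loops form a binary tree under nesting. The root is the boundary, and the leaves are thin loops, one for each terminal in $T_0$. Every other loop, including the root, bounds together with its two children a triangle without terminals.
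\item[(iii)] Every loop has no bad arc, crosses $\Gamma$ only $O(k)$ times, and crosses the star $k^{O(1)}$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the solution of Lemma~\ref{lem:along}. It crosses the star $k^{O(1)}$ times, and each of its arcs contains a traversal of an edge of $H$.

If there is a bad arc, choose one whose interval on its side is minimal, and replace it by a curve along the other side of the geodesic. The length does not increase. Every arc that starts inside the interval leaves it by minimality, and hence crossed the replaced arc. So the number of crossings does not increase either. The operation deletes crossings with the star, and the neighboring arcs are merged or extended. Repeating it gives (i).

Let $O$ be the plane graph formed by $\Gamma$ and the star. It is connected, has $k^{O(1)}$ edges, and has maximum degree $O(k)$. In its dual, charge one for crossing a route and nothing for crossing the star. Take a shortest-path tree from the face containing $b$. By Observation~\ref{obs:optimal}(iii), every face has distance at most $k$. The edges of $O$ that this dual tree does not cross form a spanning tree $R$ of $O$.

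We modify $R$ near each vertex. Draw a small circle with one opening around the vertex, and let the incident tree edges end on it. If the vertex is a terminal, join it to the circle by a radius. After pruning and suppressing vertices of degree two, $R$ is a cubic tree with leaf set $T$, which we root at $o$. Every point next to $R$ can be reached from $b$ without crossing $R$, with $O(k)$ crossings of $\Gamma$ and $k^{O(1)}$ crossings of the star. To do so, follow the dual tree, and enter a circle through its opening if necessary.

Join $b$ to each $t\in T_0$, and to both sides of one point on each inner edge of $R$, by curves in the complement of $R$. Choose them to minimize first the crossings with $\Gamma$ and then those with the star. Exchanging initial parts makes these curves disjoint. The two curves for an inner edge form a loop that encloses exactly the leaves below that edge. Together with the boundary and the thin loops around the curves to the terminals, these loops satisfy (ii) and the crossing bounds in (iii).

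Finally, remove bad arcs from the inner loops and from the curves to the terminals, innermost first, as above. This preserves disjointness. It does not add crossings with $\Gamma$, because $\Gamma$ has no bad arcs. The resulting thin loops have no bad arcs either.
\end{proof}

The loops of Lemma~\ref{lem:loops} have only $k^{O(k)}$ possible words. Indeed, the arcs of a loop are disjoint chords between distinct sides of $\Delta$, where we count $b$ as one more side. The loop is determined up to orientation by the number of chords between each pair of sides. The pairs that occur form an outerplanar graph, so there are $O(k)$ of them, and each number is at most $k^{O(1)}$.

We can therefore list a set $\Lambda$ of $k^{O(k)}$ reduced words of length $k^{O(1)}$ that contains the words of all these loops, oriented like the boundary. We keep only words in which every generator has exponent sum $0$ or $1$, and at least one has sum $1$.

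\subsection{The Algorithm and the Kernel}

For $x,x'\in X\cup T_0$ and $g\in\Pi$, let $\dist(x,g,x')$ be the least length of a curve from $x$ to $x'$ whose crossings with the star spell the reduced word $g$. It is a shortest-path distance in $|g|+1$ copies of $\Delta$ glued in sequence, so it can be computed in polynomial time.

A \emph{mark} on $\lambda\in\Lambda$ is a triple $(i,u,x)$, where $i\in\{1,\dots,k\}$, $u$ is a prefix of $\lambda$, and $x\in X$. It represents a crossing of route $i$ with the loop, made after the loop has spelled $u$, on an arc of the route that passes through $x$. A \emph{state} is a word $\lambda\in\Lambda$ together with a sequence of $O(k)$ marks, with the constant given by Lemma~\ref{lem:loops}. There are $k^{O(k)}$ states. The \emph{value} of a state is the least cost of deriving it by the following two rules.

\topic{Leaf rule}
Let $\lambda=gtg^{-1}$ be reduced, with $t\in T_0$. The sequence of marks must consist of three parts:
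\begin{enumerate}
\item marks $(i_1,u_1,x_1),\dots,(i_a,u_a,x_a)$, where each $u_j$ is a prefix of $g$;
\item one mark $(i,u,x)$ with $u\in\{g,gt\}$ for each new edge $s_it_i$ incident with $t$, in any order;
\item the marks $(i_a,\lambda u_a,x_a),\dots,(i_1,\lambda u_1,x_1)$.
\end{enumerate}
The cost is the sum of $\dist(t,1,x)$ over the marks of the second part. We picture a disc with puncture $t$, in which the first and third parts are joined by nested chords and the second part is joined to $t$.

\topic{Triangle rule}
Let $\lambda=\lambda_1\lambda_2$ in $\Pi$. Place the marks of states for $\lambda_1$, $\lambda_2$ and $\lambda$ on the sides of a triangle, in this cyclic order, with those of $\lambda$ reversed. The \emph{address} of a mark $(i,u,x)$ is $\lambda_1u$ if it lies on $\lambda_2$, and $u$ otherwise.

Choose a perfect matching of the marks by chords, such that each chord joins marks with the same index $i$ and no two chords with the same index interleave. A chord between marks with addresses $a,a'$ and points $x,x'$ costs $\dist(x,a^{-1}a',x')$. The state for $\lambda$ is derived at a cost equal to the values of the other two states, plus the costs of the chords, plus the number of interleaving pairs of chords.

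\begin{lemma}\label{lem:dp}
The value of the state with word $\omega$ and no marks equals the cost of an optimal solution.
\end{lemma}
\begin{proof}
Take $\Gamma$ and the loops from Lemma~\ref{lem:loops}, and fix a point of $X$ on each arc of $\Gamma$. The crossings of $\Gamma$ with each loop then define a state. These states are related by the two rules.

A part of a route inside a triangle has word $a^{-1}a'$, since the triangle contains no terminal. Moving its ends along their arcs to the fixed points of $X$ does not change this word. The resulting subcurves, together with the initial and final parts charged at the leaves, partition the routes. They spell reduced words, so their lengths are at least the charged distances. Interleaving chords cross. Hence the value is at most the cost of $\Gamma$.

Conversely, take any derivation. By the exponent sums in $\omega$, it has exactly one leaf for each terminal in $T_0$. Glue its triangles and leaves into a punctured disc $D$. The chords with index $i$ form one simple curve between the punctures $s_i$ and $t_i$, and possibly closed curves, which we discard.

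The leaf loops are standard generators of the fundamental group of $D$. Sending each of them to its word $gtg^{-1}$ sends every loop of the derivation to its word, and the boundary to $\omega$. By Theorem~\ref{thm:artin}, this map is induced by a homeomorphism onto our punctured disc. The image of the curves is a system $\Gamma$ of simple routes, and $\cro(\Gamma)$ is at most the number of interleaving pairs charged.

We determine the homotopy classes of these routes. Join each mark to $b$ along its loop. This closes a chord between marks with prefixes $u,u'$ to a based closed curve, whose image has some word $z$. In a triangle, the definition of addresses gives $a^{-1}a'=u^{-1}zu'$. For a nested chord of a leaf we have $u^{-1}zu'=1$. Along a route, the inner prefixes in the product of these words cancel. At an end $t$, the image of the curve from $b$ to the puncture has word $g$ up to a power of $t$, because the centralizer of $t$ is generated by $t$. So the product of the chord words is the word of the route, up to powers of its two ends.

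Concatenating the curves that attain the charged distances therefore gives a system homotopic to $\Gamma$. Lemma~\ref{lem:untangle} turns it into a solution whose cost is at most that of the derivation.
\end{proof}

\begin{theorem}\label{thm:algorithm}
\RMEI\ can be solved in time $2^{O(k\log k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Compute $H$, $X$ and $\Lambda$, and evaluate the states in increasing order of the total exponent sum of their words. There are $k^{O(k)}$ triples of states and $k^{O(k)}$ matchings for each. Lemma~\ref{lem:dp} gives the optimum.
\end{proof}

\begin{theorem}\label{thm:kernel}
\RMEI\ parameterized by $k$ has a deterministic polynomial kernel.
\end{theorem}
\begin{proof}
If $n\ge2^{k^2}$, then Theorem~\ref{thm:algorithm} solves the instance in polynomial time, and we output a trivial instance. Otherwise all weights of $H$ have $k^{O(1)}$ bits. We may assume the same of $\ell$, since the optimum is at most $kn+\binom k2$.

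Consider the question whether some solution drawn along $H$ has cost at most $\ell$ and uses at most $N$ edge traversals. Here $N=k^{O(1)}$ is the bound from Lemma~\ref{lem:along}, written in unary. The input to this question has $k^{O(1)}$ bits, and the question belongs to NP. Its answer is that of the original instance, by Lemma~\ref{lem:along} and because every solution drawn along $H$ is a solution in $G$ of the same cost. Since \RMEI\ is NP-hard, a polynomial-time reduction turns it into an \RMEI\ instance of size $k^{O(1)}$.
\end{proof}

\section{Choosing the Embedding}\label{sec:mei}

We now turn to \MEI\ for a 2-connected planar graph $G$. The terminals are the ends of $F$, and we assume $k\ge2$, since one edge can be inserted in linear time~\cite{GMW}.

We use the SPQR-tree of $G$~\cite{DT}. Each node has a \emph{skeleton}, which is a cycle, a bundle of parallel edges, or a 3-connected graph. Each tree edge corresponds to a pair of \emph{virtual edges} with the same two ends, called \emph{poles}. The nodes whose skeletons contain a given vertex form a subtree. The embeddings of $G$ in the oriented sphere correspond to independent choices of embeddings of the skeletons.

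For each terminal, mark one node whose skeleton contains it. Keep only the smallest subtree that contains all marked nodes. A virtual edge that leads out of this subtree represents a subgraph $B$ with no terminal other than its poles. We replace $B$ by one edge whose weight $w$ is the size of a minimum cut between the poles in $B$. We also merge the non-virtual edges of each bundle, adding their weights.

These standard reductions~\cite{GMW,CG} preserve the optimum. In one direction, draw the new edge along the least crossed of $w$ edge-disjoint paths between the poles. In the other, draw $B$ close to the edge and lead all crossing routes through a minimum cut.

Now also mark all nodes of degree at least three. There are $O(k)$ marked nodes, and the others form $O(k)$ paths, which we call \emph{chains}. A \emph{piece} is a marked node or a chain. For a subtree $C$, let $G_C$ be obtained by merging its skeletons, retaining the virtual edges that lead out of $C$.

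In an embedding of $G$, each tree edge gives a separating closed curve through its two poles and two faces. We draw its two parts in these faces as chords and call them \emph{gates}. Different gates do not cross. Every return of a route to a face adds at least one to its excess. By Observation~\ref{obs:optimal}(ii), a straight optimal solution thus crosses each gate $O(k^2)$ times.

\begin{lemma}\label{lem:chain}
For every subpath $C$ of a chain, one can compute in polynomial time a list of $k^{O(1)}$ embeddings of $G_C$ with the following property. Every optimal solution of \MEI\ can be changed into an optimal solution whose embedding of $G_C$ is in the list and whose other skeleton embeddings are unchanged.
\end{lemma}
\begin{proof}
Let $A$ be the region between the separating curves at the two ends of $C$. It is an annulus if these curves share no pole, and it consists of one or two discs otherwise. Its interior contains no terminal, since $C$ has no marked node. An optimal solution meets $A$ in $O(k^2)$ simple arcs, which end on gates or at poles and pairwise cross at most once.

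The \emph{type} of an arc is its homotopy class in $A$, where an end may slide along its gate or its corner at a pole. In discs there are $O(1)$ types. In an annulus there are $O(1)$ types of simple arcs with both ends on the same boundary component. Each remaining type is given by its two gates or poles and a winding number. A Dehn twist shifts all winding numbers by one and fixes the other types. Arcs whose winding numbers differ by more than an absolute constant cross at least twice. Hence, up to twists, there are only $k^{O(1)}$ possibilities for the multiset of types. We call these possibilities \emph{patterns}.

Given an embedding of $G_C$ and a pattern, draw the non-virtual edges of $G_C$ in $A$ according to the embedding, and add up the lengths of shortest arcs of the prescribed types. The \emph{price} is the minimum of this sum over all twists of the drawing. It is computable in polynomial time by shortest paths in the cyclic cover of the dual graph. Indeed, $G_C$ contains a path between the two boundary components, and an arc with winding number $j$ relative to that path has length at least $|j|-O(1)$. So only polynomially many twists and sheets are relevant.

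Suppose that an optimal solution has a certain pattern, and that another embedding of $G_C$ has no larger price for it. Redraw $G_C$ inside $A$ with this embedding and its best twist. Replace each arc by a shortest arc of the same type, joining its ends to the rest of the route along the gates at no cost. The new routes are homotopic to the old ones and are no longer in total. Lemma~\ref{lem:untangle} gives an optimal solution. Consequently, any list with the required property keeps it if we retain only one cheapest member for each pattern.

We build the list one node at a time. An unmarked skeleton has at most two embeddings, since an unmarked bundle has at most three edges. Combine each embedding of the next skeleton with each member of the current list, and then prune as above.
\end{proof}

\begin{theorem}\label{thm:mei}
For 2-connected planar graphs, \MEI\ can be solved in time $2^{O(k\log k)}n^{O(1)}$. Moreover, such an instance can be reduced in polynomial time to an equivalent \MEI\ instance of size $k^{O(1)}$.
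\end{theorem}
\begin{proof}
Call an embedding of a piece \emph{admissible} if the piece is a marked node or the embedding is in the list of Lemma~\ref{lem:chain}. Applying that lemma to one chain after another shows that some optimal solution uses only admissible embeddings. The marked bundles have $O(k)$ edges in total, and all other skeletons have at most two embeddings. So there are $k^{O(k)}$ admissible combinations. We run the algorithm of Theorem~\ref{thm:algorithm} on each of them.

For the kernel we may again assume $n<2^{k^2}$. Consider a piece $C$ with an admissible embedding. Replace each virtual edge of $G_C$ by a new \emph{center} with four incident edges. Two of them go to the poles. The other two go to new \emph{gate vertices}, one in each adjacent face. Give these edges weight $W=n+k^2$, which exceeds the length of every route in an optimal solution.

As terminals of this plane graph, take the centers, the gate vertices, and the original terminals in $G_C$. Compute its road map for a suitable $q=O(k^3)$. Delete the centers and all edges of weight at least $W$ from the map. The remaining edges avoid the heavy edges. They can therefore be drawn, with unchanged lengths, in the region of $C$, with each gate vertex on its gate.

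Given one admissible embedding for every piece, glue their road maps by identifying corresponding gate vertices and copies of the same terminal. The rotation at a gate vertex is the concatenation of its two linear orders. Gate vertices now cease to be terminals. The result is a road map for the corresponding embedding of $G$, so every solution drawn along it is a solution of \MEI.

We claim that, for some choice, an optimal solution is drawn along the glued map with $k^{O(1)}$ edge traversals. Take a straight optimal solution with admissible embeddings, and cut it at the gates between pieces. Slide the crossings on each gate towards its gate vertex, preserving their order. In each piece this gives $O(k^3)$ simple routes with at most $\binom k2$ crossings. Each has excess at most $\binom k2$ in the graph of the piece, because a shorter curve there avoids the heavy edges and is also available in $G$. These routes thus form a $q$-system.

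Redraw each system by Lemma~\ref{lem:spirals}. No route gets longer, so the heavy edges are still avoided. The endpoints stay fixed, so the systems glue to an optimal solution $\Gamma$ with simple routes. By Theorem~\ref{thm:map}, every part of $\Gamma$ is homotopic, within the sphere of its piece, to a walk in the map of that piece that is no longer.

These homotopies are also valid in the sphere of $G$. Every terminal outside the piece lies in a disc behind one of its separating curves. A homeomorphism supported in that disc moves all such terminals arbitrarily close to the center, which the homotopy avoids. Concatenating the walks and applying Lemma~\ref{lem:untangle}, as in Lemma~\ref{lem:along}, proves the claim.

The compressed instance consists of the tree of pieces, the bound $\ell$, and the bound on edge traversals. It also contains the weighted skeleton of each marked bundle, and the road maps for all admissible embeddings of every other piece. This takes $k^{O(1)}$ bits. A verifier guesses the embeddings, computes the road maps of the bundles by Theorem~\ref{thm:map}, glues the maps, and checks a guessed solution drawn along them. The compressed question therefore belongs to NP, and the NP-hardness of \MEI\ gives the required instance.
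\end{proof}

\section{Conclusion}

We have shown that crossing-optimal edge insertion can be compressed to a size polynomial in the number of missing edges and solved in time $2^{O(k\log k)}n^{O(1)}$. This holds for every connected drawing, and for 2-connected planar graphs whose embedding may be chosen.

The main question left open is whether the logarithm in the exponent is necessary. In our algorithm it arises, among other places, from the order in which the new edges cross a loop. It would also be interesting to obtain a kernel of small degree by direct reduction rules, and to treat disconnected drawings and cut vertices of bounded degree. Finally, Theorem~\ref{thm:map} concerns arbitrary systems of nearly shortest curves, so it may be useful for other planar routing problems.

\end{document}
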